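# Global Plancherel–Rotach asymptotics from the recurrence relation, with error O(1/n) for every growth exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive strong asymptotics for orthogonal polynomials whose recurrence coefficients are smooth and regularly varying. They hold in all directions of the complex plane, including both turning points, and have error $O(1/n)$ on the Plancherel–Rotach scale for every growth exponent. No analyticity is assumed. We also find the tail of the orthogonality measure, and the exact exponentially small distance between zeros and mass points in a saturated region.

## 1. Known results and what is new

Let $a_n>0$ and $b_n\in\mathbb R$. Define orthonormal polynomials by $p_{-1}=0$, $p_0=1$ and
$$(Lp)_n:=a_{n+1}p_{n+1}+(b_n-x)p_n+a_np_{n-1}=0 .$$

Geronimo [G, Theorems 5.2, 5.4–5.6] treats $a_n\approx a\,q(n)$ and $b_n\approx b\,q(n+\frac12)$, up to relative perturbations $O(n^{-2})$. Here $q$ is increasing, analytic and one-to-one in a sector, and $q(t)\sim ct^\rho$ (his $\alpha$ is $1/\rho$). For $|x|\asymp n^\rho$ he obtains strong asymptotics, including Airy formulas at the turning points, with error
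$$O\big(|b|n^{-\rho}+n^{-2\rho}+n^{-1}\big).\tag{1.1}$$
He states two limitations of his method. It does not control the error for complex $x$ beyond the first turning point (see before his Theorem 5.4). It also cannot reach the exponentially small error that [BKMM] obtain in a saturated region when the weight is given (see after his Theorem 5.6).

To my knowledge this is still the best general result that identifies $p_n$ at the turning points from the recurrence alone. Related work falls into four groups.

- Asymptotics away from the zeros are in [VG, AT, HCW].
- Solutions of Airy or Bessel type are constructed in [GBV, WW, CL, FK], in several cases to all orders. These constructions leave open which solution is $p_n$; see the discussion in [HLZ, §1.2].
- That connection problem has been solved for particular families [T, DIW, W, HLZ].
- Bounded $x$ is treated in [AG, ST, Y].

This paper proves the following.

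1. The error (1.1) is reduced to $O(1/n)$ for **every** $\rho>0$. This needs a new factor in the main term: Proposition 4 shows that the order $n^{-\rho}$ in (1.1) is attained by the formula of [G].
2. The coefficients need only be $C^3$ and regularly varying, and $b_n$ need not be proportional to $a_n$. For example, $a_n=n^{1/4}\log(n+2)$, $b_n=n^{1/5}$ is allowed.
3. The asymptotics hold for complex $x$ through **both** turning points. Unless $|b_n|/a_n\to2$, they hold uniformly for all $n$ and all $|x|\ge R_0$, and not only for $|x|\asymp a_n$.
4. In the saturated region we obtain a formula with relative error and the exact size of the exponentially small correction. With item 3, this removes both limitations stated in [G].
5. We obtain the density, or the mass points and masses, of the orthogonality measure at infinity, with exact constants. For the analogous question for bounded coefficients see [Lu].

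The discrete Langer ansatz is from [GBV], and the way we expand a shifted Airy function is from [WW]. Our substitute for a complex turning point is a finite-order form of the standard idea of almost analytic extension.

## 2. Statements

We assume throughout that there are real functions $A,B\in C^3[0,\infty)$, with $A>0$ and $A'>0$, such that as $t,n\to\infty$:

- **(H1)** $tA'/A\to\rho\in(0,\infty)$ and $B'/A'\to\beta\in\mathbb R$;
- **(H2)** $|A^{(j)}|+|B^{(j)}|=O(t^{-j}A)$ for $j=2,3$;
- **(H3)** $|a_n-A(n)|+|b_n-B(n+\frac12)|=O(n^{-2}A(n))$.

By Cauchy's estimates, a sequence of coefficients satisfying the hypotheses of [G] satisfies these, with $A=aq$ and $B=bq$ modified near $0$.

We have $p_n(\bar x)=\overline{p_n(x)}$, and $(-1)^np_n(-x)$ has coefficients $(a_n,-b_n)$. Since $\beta$ is arbitrary, it suffices to treat $x$ in the closed first quadrant.

**Basic functions.** Define $N=N(x)$ by $A(N)=|x|$, and put $\gamma_\pm=B\pm2A$. For $\operatorname{Im}x\ge0$ define $k=k(t,x)$ by
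$$\cosh k=\frac{x-B(t)}{2A(t)},\qquad \operatorname{Re}k\ge0,\quad 0\le\operatorname{Im}k\le\pi .$$
Taking $\arg(x-\gamma_\pm)\in[0,\pi]$, set
$$\Delta=2A\sinh k=(x-\gamma_+)^{1/2}(x-\gamma_-)^{1/2},\qquad S=\int_0^tk\,du,\qquad \Psi^\pm=\Delta^{-1/2}e^{\pm S},$$
$$E=|e^S|,\qquad M=\prod_\pm\big(|x-\gamma_\pm|+|x|N^{-2/3}\big)^{-1/4}.$$
The function $E$ is nondecreasing in $t$. A subscript $n$ on a function of $t$ means evaluation at $t=\nu:=n+\frac12$.

**The normalising factor.** Near $x=\infty$ there is a convergent expansion $\log(p_n/\Psi_n^+)=\sum_{j\ge0}d_j(n)x^{-j}$ with real coefficients. Let $J_n$ be the $n\times n$ truncation of the Jacobi matrix $J$. For $j\ge1$, $d_j(n)$ is $-\frac1j\operatorname{tr}J_n^j$ plus an explicit expression in $A$ and $B$. In particular,
$$d_0(n)=\int_0^\nu\log A-\sum_{i=1}^n\log a_i,\qquad d_1(n)=\int_0^\nu B-\tfrac12B(\nu)-\sum_{i<n}b_i .$$
Define
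$$D(x)=\exp\sum_{0\le j\le1/\rho}d_j(\lfloor N\rfloor)\,x^{-j}.$$
This factor does not depend on $n$.

**Turning points.** Fix a small $\theta>0$. For $\sigma=\pm$, say that the turning point $t_\sigma$ is *present* if $\beta+2\sigma>0$ and $\arg x\le\theta$. It is then the solution of $\gamma_\sigma(t_\sigma)=\operatorname{Re}x$, which is unique for large $|x|$.

Put $k_+=k$ and $k_-=k-i\pi$. Near $t_\sigma$ use the variable $r=\gamma_\sigma(t)$, and define $H_\sigma$ by $k_\sigma\,dt=(x-r)^{1/2}H_\sigma(r,x)\,dr$. Set
$$\xi_\sigma(t)=\sigma\Big[\int_t^{t_\sigma}k_\sigma\,du+\tfrac23H_\sigma\cdot(i\operatorname{Im}x)^{3/2}+\tfrac4{15}\partial_rH_\sigma\cdot(i\operatorname{Im}x)^{5/2}\Big],\tag{2.1}$$
where $H_\sigma$ and $\partial_rH_\sigma$ are evaluated at $(\operatorname{Re}x,x)$. The last two terms vanish for real $x$. They replace the integral from $t_\sigma$ to a complex turning point, which has no meaning for non-analytic $A,B$.

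Let $w_\sigma=(\frac32\xi_\sigma)^{2/3}$ with $0\le\sigma\arg w_\sigma\le\pi$; Lemma 7 shows that this choice is possible. Finally put
$$Q=\xi_+(0),\qquad i\Gamma=\xi_+(t)+\xi_-(t)+i\pi t .$$
The second expression is independent of $t$, and $S=Q-\xi_+$. For real $x$,
$$Q=\int_0^{t_+}k\,dt,\qquad \Gamma=\int_0^\infty(\pi-\operatorname{Im}k)\,dt\asymp N,\qquad \Gamma'=\int_{t_+}^{t_-}\frac{dt}{|\Delta|}\asymp\frac Nx .$$

**The main term.** If no turning point is present, put $U_n=\Psi_n^+$. If only $t_+$ is present, or if both are and $2\nu\le t_++t_-$, put
$$U_n=2\sqrt\pi\,e^{Q}\Delta^{-1/2}w_+^{1/4}\operatorname{Ai}(w_+).$$
If both are present and $2\nu>t_++t_-$, put
$$U_n=2\sqrt\pi\,i(-1)^ne^{Q}\Delta^{-1/2}w_-^{1/4}\big[\cos\Gamma\operatorname{Bi}(w_-)+\sin\Gamma\operatorname{Ai}(w_-)\big].$$
The right sides are evaluated at $t=\nu$, by continuity if $\Delta=0$.

**Theorem 1.** *For every sufficiently small $\theta>0$ there is $R_0$ such that*
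$$p_n(x)=D(x)\Big[U_n+O\Big(\frac1n+\frac1N\Big)M_nE_n\Big],$$
*uniformly for $n\ge1$ and $x$ in the closed first quadrant with $|x|\ge R_0$. If $|\beta|=2$, we also require $n\le TN$, for an arbitrary fixed $T$ on which the constants may depend.*

The factor $M_nE_n$ is the natural amplitude. It is comparable to $|\Psi_n^+|$ away from the turning points, and to the Airy envelope near them. For $|x|\ge\eta a_n$ with fixed $\eta>0$ we have $N\ge cn$, so the error is $O(1/n)$.

**Theorem 2.** *Let $|\beta|<2$. There is an orthogonality measure $\mu$, the only one if $\sum1/a_n=\infty$, that is absolutely continuous near $+\infty$ with density*
$$\mu'(x)=\frac{e^{-2Q(x)}}{2\pi D(x)^2}\big(1+O(1/N)\big).$$

**Theorem 3.** *Let $\beta>2$. The orthogonality measure $\mu$ is unique and is supported on points $\lambda_0<\lambda_1<\cdots\to\infty$. Let $\lambda_{0,n}<\dots<\lambda_{n-1,n}$ be the zeros of $p_n$. Below, $D,Q,\Gamma',\Delta,\xi_-$ and $\kappa:=\partial_x(Q+\xi_-)$ are evaluated at $x=\lambda_j$, $t=\nu$.*

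*(a) As $j\to\infty$,*
$$\Gamma(\lambda_j)=\pi(j+\tfrac12)+O(1/j),\qquad \mu(\{\lambda_j\})=\frac{e^{-2Q}}{2D^2\Gamma'}\big(1+O(1/j)\big).$$

*(b) Fix $\eta>0$. Uniformly in the saturated region $\eta a_n\le\lambda_j\le(\beta-2-\eta)a_n$, we have $\xi_-\asymp n$ and*
$$\lambda_{j,n}-\lambda_j=\frac{e^{-2\xi_-}}{2\Gamma'}\big(1+O(1/n)\big).\tag{2.2}$$
*For complex $x$ with $\Gamma'|x-\lambda_j|\le3$,*
$$p_n(x)=\frac{2(-1)^{n+j+1}D}{|\Delta|^{1/2}}\,e^{Q+\xi_-+\kappa(x-\lambda_j)}\sin\big(\Gamma'\cdot(x-\lambda_{j,n})\big)\big(1+O(1/n)\big).\tag{2.3}$$

The discs in (2.3) cover the saturated region, since the spacing of the mass points is asymptotic to $\pi/\Gamma'$.

**Proposition 4.** *Let $a_n=an^\rho$ and $b_n=b(n+\frac12)^\rho$, with $0<\rho<1$ and $a,b>0$. For $x=in^\rho$, the relative error of the outer formula of [G] is at least $cn^{-\rho}$ for large $n$. For the same coefficients, the term $1/n$ in Theorem 1 cannot be replaced by $o(1/n)$.*

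## 3. Regular points and the initial values

We choose a small $\delta>0$, then $\theta$ small in terms of $\delta$, and then $R_0$ large.

By (H1), $A(Ns)/|x|\to s^\rho$ and $B(Ns)/|x|\to\beta s^\rho$ locally uniformly on $[0,\infty)$. On compact subsets of $(0,\infty)$ the convergence is in $C^1$, and by (H2) these functions are bounded in $C^3$. Hence $t_\sigma\asymp N$ and $t_--t_+\asymp N$ when these points are present.

Call $t$ *regular* if $|t-t_\sigma|\ge\delta N/2$ for each turning point that is present. At regular points in the range of Theorem 1,
$$|x-\gamma_\pm(t)|\asymp|x|+A(t),\qquad M\asymp|\Delta|^{-1/2}.\tag{3.1}$$
For bounded $t/N$ this follows from the scaling limits. For large $t/N$ it follows from $|\gamma_\pm|\asymp A$, which holds when $|\beta|\ne2$.

Write $W_n(u,v)=a_n(u_nv_{n-1}-u_{n-1}v_n)$.

**Lemma 5.** *Suppose that $n$ is large, $\operatorname{Im}x\ge0$, $|x|\le CA(\nu)$ and $|x-\gamma_\pm(\nu)|\ge cA(\nu)$. Then*
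$$(L\Psi^\pm)_n=O\big(n^{-2}A(n)\big)\Psi_n^\pm,\qquad W_n(\Psi^+,\Psi^-)=1+O(1/n).$$

*Proof.* Put $g=\Delta^{-1/2}$. Near $\nu$ we have $k=O(1)$, $k^{(j)}=O(n^{-j})$ and $g^{(j)}=O(n^{-j}g)$ for $j=1,2$. Thus
$$A(\nu\pm\tfrac12)g(\nu\pm1)=Ag\pm(\tfrac12A'g+Ag')+O(n^{-2}Ag),$$
$$e^{S(\nu\pm1)-S(\nu)}=e^{\pm k}\big(1+\tfrac12k'+O(n^{-2})\big).$$
In $e^{-S}L\Psi^+$ the leading terms cancel because $x-B=2A\cosh k$. The next terms are
$$Agk'\cosh k+(A'g+2Ag')\sinh k=g^{-1}(Ag^2\sinh k)'=0 .$$
By (H3) the rest is $O(n^{-2}Ag)$. For $\Psi^-$ replace $k$ by $-k$. Finally $W_n(\Psi^+,\Psi^-)=2Ag^2\sinh k+O(1/n)=1+O(1/n)$. ∎

Fix $K$ such that, for every $m\ge0$, the numbers $a_i,|b_i|,A(t),|B(t)|$ are at most $KA(m)/10$ whenever $i,t\le m+2$.

**Lemma 6.** *If $n\ge1$ and $2KA(n)\le|x|$, then $p_n=D\,\Psi_n^+(1+O(1/n))$. Moreover, $D(x)$ tends to a positive constant as $x\to\infty$, and $D(x')=D(x)(1+O(1/N))$ when $x'-x=O(|x|/N)$.*

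*Proof.* Let $i\le m+1$. The zeros of $p_i$, and the points $\gamma_\pm(t)$ with $t\le m+2$, have modulus at most $0.3KA(m)$. The functions $k-\log x$ and $\Delta/x$ are analytic at infinity. So $p_i/\Psi_i^+$ extends to a zero-free analytic function on $|x|\ge KA(m)$, including $\infty$, which is positive for large real $x$.

Let $m$ be large, $|x|=KA(m)$ and $\operatorname{Im}x\ge0$. The ratios $q_i=a_ip_{i-1}/p_i$ satisfy
$$q_0=0,\qquad q_{i+1}=a_{i+1}^2/(x-b_i-q_i).\tag{3.2}$$
By induction, $|q_i|\le|x|/10$ for $i\le m+1$.

For $m/2\le i\le m$, the ratios $\tilde q_i=a_i\Psi^+_{i-1}/\Psi^+_i$ obey the same bound. By Lemma 5 they satisfy the same recursion, with $O(|x|m^{-2})$ added to the denominator. Hence
$$|q_{i+1}-\tilde q_{i+1}|\le\tfrac12|q_i-\tilde q_i|+C|x|m^{-2}.$$
Iterating, and using $|q_{m+1}|\asymp|x|$, we get
$$\frac{p_{m+1}/\Psi^+_{m+1}}{p_m/\Psi^+_m}=\frac{\tilde q_{m+1}}{q_{m+1}}=1+O(m^{-2}).$$
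By conjugation and the maximum principle this holds for all $|x|\ge KA(m)$. Cauchy's estimates now give, for all $m,j\ge0$,
$$|d_j(m+1)-d_j(m)|\le\frac{C(KA(m))^j}{(m+1)^2},\qquad |d_j(0)|\le C(KA(0))^j .\tag{3.3}$$
The finitely many small $m$ only affect $C$.

Now let $2KA(n)\le|x|$, and put $j_0=\lfloor1/\rho\rfloor+1$. Then
$$\log\frac{p_n}{D\Psi_n^+}=\sum_{j<j_0}\frac{d_j(n)-d_j(\lfloor N\rfloor)}{x^j}+\sum_{j\ge j_0}\frac{d_j(n)}{x^j}.$$
Since $A(m)\le|x|$ for $m\le N$, the first sum is $O(\sum_{m\ge n}m^{-2})=O(1/n)$. After summing a geometric series, the second is bounded by
$$C\sum_{m\le n}(m+1)^{-2}\big(A(m)/|x|\big)^{j_0}\le\frac Cn\big(A(n)/|x|\big)^{j_0}.$$
The last step is Karamata's theorem for regularly varying sequences, which applies because $j_0\rho>1$.

By (3.3) and dominated convergence, $d_0(n)$ converges and $d_j(\lfloor N\rfloor)x^{-j}\to0$ for $j\ge1$. The last assertion follows from this, from (3.3), and from $N(x')-N(x)=O(1)$. ∎

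## 4. Turning points without analyticity

Let $t_\sigma$ be present. Put $c_+=1$ and $c_-=-i$. Then
$$2\sinh(k_\sigma/2)=c_\sigma\big((x-\gamma_\sigma)/A\big)^{1/2}.$$
Since $\operatorname{arcsinh}$ is odd and analytic near $0$, for $|t-t_\sigma|\le2\delta N$ the function $H_\sigma$ is $C^2$ in $r$ and analytic in $x$, and
$$H_\sigma=c_\sigma A^{-1/2}(\gamma_\sigma')^{-1}\big(1+O(|x-r|/|x|)\big).$$

We now rescale. Put $s=t/N$ and $y=x/|x|$, and from here on let $r=\gamma_\sigma(t)/|x|$. Then
$$k_\sigma\,dt=N(y-r)^{1/2}H(r,y)\,dr,\qquad H=|x|^{3/2}N^{-1}H_\sigma .$$
Here $|H|\asymp1$, and the derivatives of $H$ of order at most two in each variable are uniformly bounded.

**Lemma 7.**

*(i) For $|t-t_\sigma|\le2\delta N$ we have $w_\sigma=N^{2/3}\zeta(s)$, where $\zeta$ is uniformly bounded in $C^{2,1}$ and*
$$|\zeta'|\asymp1,\qquad |\zeta|\asymp|y-r|,\qquad \zeta\zeta'^2=k_\sigma^2 .$$
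*The function $G=\Delta^{-1/2}w_\sigma^{1/4}$ is continuous there, and $|G|(1+|w_\sigma|)^{-1/4}\asymp M$.*

*(ii) We have $\sigma\arg\xi_\sigma\in[0,\frac{5\pi}6]$ if $\sigma(t_\sigma-t)\ge0$, and $\sigma\arg\xi_\sigma\in[\frac{2\pi}3,\frac{3\pi}2]$ if $\sigma(t_\sigma-t)\le0$. At regular points, $|\xi_\sigma|\ge cN$.*

*(iii) We have $|e^{Q}|\le E$ for $t\ge t_+$. If both turning points are present, then $\operatorname{Im}\Gamma\ge cN\arg x$.*

*Proof.* We start with (ii). By (2.1), $\xi_\sigma(t_\sigma)=O(N\theta^{3/2})$, and this number is either zero or has argument $\frac{3\pi}4\sigma+O(\theta)$. Also $d\xi_\sigma/dt=-\sigma k_\sigma$, where $k_+$ lies in the closed first quadrant and $k_-$ in the closed fourth quadrant. The two sectors in (ii) are convex cones, so the bounds on the argument follow.

Because $k_\sigma$ stays in one quadrant, at regular points we have
$$\Big|\int_t^{t_\sigma}k_\sigma\Big|\ge2^{-1/2}\Big|\int_t^{t_\sigma}|k_\sigma|\Big|\ge c\,\delta^{3/2}N .$$
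This dominates $|\xi_\sigma(t_\sigma)|$ when $\theta$ is small.

(iii) By (ii), $\operatorname{Re}\xi_+\le0$ for $t\ge t_+$, which is the first claim. Also $\operatorname{Re}\xi_-(t_-)\le0$, so
$$\operatorname{Im}\Gamma\ge-\operatorname{Re}\xi_+(t_-)\ge\int_{t_+}^{t_-}\operatorname{Re}k\,dt .$$
Now use $\sinh\operatorname{Re}k\ge\operatorname{Im}\cosh k\ge c\arg x$.

(i) Put $y_0=\operatorname{Re}y$ and write $H=H_0+H_1(r-y_0)+R(r)$, where $|R^{(j)}(r)|\le C|y-r|^{2-j}$ for $j\le2$. Up to the factor $N$, the last two terms of (2.1) are exactly the integral of $(y-r)^{1/2}(H_0+H_1(r-y_0))$ from $y_0$ to $y$. Hence $\xi_\sigma=\sigma N(y-r)^{3/2}\Theta(r)$, where
$$\Theta=\tfrac23\big(H_0+H_1(y-y_0)\big)-\tfrac25H_1(y-r)+\Theta_1,$$
$$\Theta_1=(y-r)^{-3/2}\int_r^{y_0}(y-u)^{1/2}R(u)\,du .$$
The $j$-th derivative of the last integral is $O(|y-r|^{7/2-j})$ for $j\le3$. Therefore
$$|\Theta_1^{(j)}|\le C|y-r|^{2-j},\qquad j\le3 .\tag{4.1}$$

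In particular $\Theta=\frac23H_0+O(|y-r|)$ stays away from $0$, and
$$\zeta=\sigma(y-r)\big(3\Theta/(2c_\sigma)\big)^{2/3}.$$
By (4.1), $\zeta''$ is continuous, and $\zeta'''$ is bounded for $r\ne y$ because the factor $y-r$ compensates for $\Theta'''$. These bounds survive the change of variable from $r$ to $s$. The formula for $\zeta$ also gives $|\zeta|\asymp|y-r|$, $|\zeta'|\asymp1$, the continuity of $G$, and $|G|\asymp|x|^{-1/2}N^{1/6}$. The comparison with $M$ follows. Differentiating $\xi_\sigma=\frac23N\zeta^{3/2}$ gives $\zeta\zeta'^2=k_\sigma^2$. ∎

When $A$ and $B$ are analytic as in [G], one may define $\xi_\sigma$ by the contour integral to the complex turning point instead. This adds a constant $O((\operatorname{Im}y)^{7/2})$ to the integral in $\Theta_1$, which preserves (4.1) and all other estimates.

**Lemma 8.** *Let $\chi''(w)=w\chi(w)$ and $\psi_n=\sigma^nG(\nu)\chi(w_\sigma(\nu))$. For $|\nu-t_\sigma|\le\frac32\delta N$,*
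$$|(L\psi)_n|\le C|x|N^{-2}|G|\,\mathsf m,\qquad\text{where }\ \mathsf m=|\chi(w_\sigma)|+N^{-1/3}|\chi'(w_\sigma)| .$$

*Proof.* Put $h=1/N$ and fix $s=\nu h$. The function $X(\tau)=\chi\big(h^{-2/3}(\zeta(s)+h\tau)\big)$ solves $X''=(\zeta+h\tau)X$, and $\mathsf m=|X(0)|+|X'(0)|$.

Let $\mathsf c=\cosh(\tau\sqrt\zeta)$ and $\mathsf s=\sinh(\tau\sqrt\zeta)/\sqrt\zeta$; both are entire in $(\tau,\zeta)$. For bounded complex $\tau$, expansion in $h$ gives
$$X=X(0)(\mathsf c+h\mathsf c_1)+X'(0)(\mathsf s+h\mathsf s_1)+O(h^2\mathsf m).$$
Here $\mathsf c_1''-\zeta\mathsf c_1=\tau\mathsf c$ and $\mathsf s_1''-\zeta\mathsf s_1=\tau\mathsf s$, with zero initial data. So $\mathsf c_1$ is odd in $\tau$. Direct substitution shows that $\mathsf s_1=\frac\tau2\partial_\zeta\mathsf s$, which is even.

Let $\Lambda(s)$ be the value of $\mathsf s$ at $\tau=\zeta'(s)$, so that $\Lambda=\zeta'\sinh k_\sigma/k_\sigma$. Then $|\Lambda|\asymp1$ and $\Lambda'=\zeta''\partial_\tau\mathsf s+\zeta'\partial_\zeta\mathsf s$. The sites $n\pm1$ correspond to $\tau_\pm=\pm\zeta'+\frac h2\zeta''+O(h^2)$. Hence, for a bounded number $c_*$ independent of the sign,
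$$X(\tau_\pm)=X(0)(\cosh k_\sigma\pm hc_*)+X'(0)\big(\pm\Lambda+\tfrac h2\Lambda'\big)+O(h^2\mathsf m).$$

Put $\mathsf a(s)=A(Ns)$. Since $G^4=N^{2/3}/(4\mathsf a^2\Lambda^2)$ and $G$ is continuous, $\mathsf aG^2\Lambda$ is constant and $G$ is $C^{1,1}$. Thus
$$\mathsf a(s\pm\tfrac h2)G(s\pm h)=\mathsf aG\pm h(\tfrac12\mathsf a'G+\mathsf aG')+O(h^2|xG|).$$
Multiply the last two displays and add over the two signs. The result is
$$2\mathsf aG\cosh k_\sigma\,X(0)+hX'(0)\,G^{-1}(\mathsf aG^2\Lambda)'+O(h^2|xG|\mathsf m).$$
The middle term is zero. The first cancels the diagonal term of $L$, because $x-B=2\sigma A\cosh k_\sigma$. By (H3), passing from $A,B$ to the true coefficients costs $O(h^2|xG|\mathsf m)$. ∎

## 5. Proof of Theorem 1

**Airy estimates.** We use the following consequences of the standard expansions and connection formulas [DLMF, §§9.2, 9.7]. Let $0\le\arg w\le\pi$ and $\xi=\frac23w^{3/2}$, with $|\xi|\ge1$. Then
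$$\sqrt\pi\,w^{1/4}(\operatorname{Bi}-i\operatorname{Ai})(w)=e^{\xi}(1+O(1/\xi)),$$
$$2\sqrt\pi\,w^{1/4}\operatorname{Ai}(w)=e^{-\xi}(1+O(1/\xi))+\begin{cases}0,&\arg\xi\le5\pi/6,\\ ie^{\xi},&\arg\xi\ge2\pi/3.\end{cases}$$
In the whole closed upper half-plane, $\operatorname{Bi}-i\operatorname{Ai}$ is $O((1+|w|)^{-1/4}|e^{\xi}|)$ and $\operatorname{Ai}$ is $O((1+|w|)^{-1/4}|e^{-\xi}|)$. Their derivatives obey the same bounds with exponent $+1/4$. The conjugate statements hold in the lower half-plane.

**Local bases.** For $t_+$ define
$$u=2\sqrt\pi\,e^QG\operatorname{Ai}(w_+),\qquad v=\sqrt\pi\,e^{-Q}G\,(\operatorname{Bi}-i\operatorname{Ai})(w_+).$$
For $t_-$ define
$$u=i(-1)^n\sqrt\pi\,e^{Q-i\Gamma}G\,(\operatorname{Bi}+i\operatorname{Ai})(w_-),\qquad v=-2i(-1)^n\sqrt\pi\,e^{i\Gamma-Q}G\operatorname{Ai}(w_-).$$
The two Airy formulas for $U$ then read, respectively,
$$U=u,\qquad U=(1+e^{2i\Gamma})u+ie^{2Q}v.\tag{5.1}$$
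The definition of $\Gamma$ gives
$$e^{S(\nu)}=i(-1)^ne^{Q-i\Gamma+\xi_-(\nu)}.\tag{5.2}$$

By Lemma 7(ii), at regular points each pair satisfies $u=\Psi^+(1+O(1/N))$ and $v=\Psi^-(1+O(1/N))$, with two exceptions:

- For the first pair and $t>t_+$, $u$ has the extra term $ie^{2Q}\Psi^-$.
- For the second pair and $t<t_-$, $v$ has the extra term $ie^{2i\Gamma-2Q}\Psi^+$.

In each case the extra term is no larger in modulus than the first term. With (5.1) and Lemma 7(iii), this shows that at regular points
$$U=V+O(ME/N),\qquad V=\begin{cases}\Psi^+,&t<t_+,\\ \Psi^++ie^{2Q}\Psi^-,&t_+<t<t_-,\\ (1+e^{2i\Gamma})\Psi^++ie^{2Q}\Psi^-,&t>t_-.\end{cases}\tag{5.3}$$
An absent turning point is read as $+\infty$.

**Zones.** Let $n_0\asymp N$ be the largest integer with $2KA(n_0)\le|x|$. For $n\le n_0$ the point $\nu$ is regular and precedes $t_+$, so Theorem 1 follows from Lemma 6.

Cut the remaining range of $n$ at the integers nearest to $t_\sigma\pm\delta N$. This gives at most five zones, and consecutive zones share an endpoint. In a zone containing a turning point, use the corresponding pair $(u,v)$. In the other zones, which we call regular, put $(u,v)=(\Psi^+,\Psi^-)$.

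Say that a sequence $f$ has *type $\pm$* on a zone if
$$|(Lf)_n|\le\epsilon_nM_n^{-1}E_n^{\pm1},\qquad\text{where }\sum\epsilon_n=O(1/N).$$
On each zone $|u|\le CME$ and $|v|\le CM/E$. Moreover, $u$ has type $+$ and $v$ has type $-$. In regular zones this follows from Lemma 5 and (3.1), with $\epsilon_n=Cn^{-2}$. In the other zones it follows from Lemmas 7(i) and 8, with
$$\epsilon_n=CN^{-2}|x|M_n^2\le CN^{-2}\big(|\nu-t_\sigma|/N+N^{-2/3}\big)^{-1/2}.$$
At the left end of each zone, $W(u,v)=1+O(1/N)$, by Lemma 5 and the formulas for $u,v$ at regular points.

**Lemma 9.** *Let $[l,m]$ be a zone, or a finite initial part of the last zone.*

*(i) If $f$ has type $+$ and $f_n=O(M_nE_n/N)$ for $n=l-1,l$, then this bound holds on $[l,m]$.*

*(ii) If $f$ has type $-$ and $f_n=O(M_nE_n^{-1}/N)$ for $n=m,m+1$, then this bound holds on $[l,m]$.*

*The constants do not depend on $m$.*

*Proof.* For any sequences $f,g$,
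$$W_{n+1}(f,g)-W_n(f,g)=g_n(Lf)_n-f_n(Lg)_n.\tag{5.4}$$
Hence $W_n(u,v)=1+O(1/N)$ throughout the zone. Put $Y_n=|W_n(f,v)|+E_n^{-2}|W_n(f,u)|$. The identity
$$f_nW_n(u,v)=u_nW_n(f,v)-v_nW_n(f,u)$$
gives $|f_n|\le CM_nE_nY_n$. Since $E_n$ is nondecreasing, (5.4) gives
$$Y_{n+1}\le(1+C\epsilon_n)Y_n+C\epsilon_n .$$
At the regular endpoint $l$ we have $a_lM_l^2\asymp1$ and $E_{l-1}\asymp E_l$, so $Y_l=O(1/N)$. Thus $Y_n=O(1/N)$, which proves (i). Part (ii) is the same argument with the order of the sites reversed, $u$ and $v$ exchanged, and $E$ replaced by $1/E$. ∎

Now take $f=p/D-V$ in regular zones, and $f=p/D-U$ in the other zones. Each of these has type $+$, by (5.1), (5.3) and Lemma 7(iii). Lemma 6 supplies the hypothesis of Lemma 9(i) in the first zone. By (5.3), the conclusion in one zone supplies the hypothesis in the next. After at most five steps we have $p/D-U=O(ME/N)$ for all $n\ge n_0$ in the stated range. This proves Theorem 1. ∎

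## 6. Proof of Theorem 2

Define $\vartheta\in(0,\pi)$ by $2\cos\vartheta=-\beta$. We use the classical Bernstein–Szegő type approximants
$$d\mu_n=\frac{\sin\vartheta\,dx}{\pi a_n|p_n-e^{-i\vartheta}p_{n-1}|^2}.$$

These have the correct moments up to order $2n-2$. To see this, add $a_ne^{-i\vartheta}$ to the last diagonal entry of $J_n$ and call the result $\tilde J$. Its characteristic polynomial is $a_1\cdots a_n(p_n-e^{-i\vartheta}p_{n-1})$, and its eigenvalues lie in the open lower half-plane. For real $x$, the resolvent $\mathcal G=(\tilde J-x)^{-1}$ satisfies
$$\operatorname{Im}\mathcal G_{00}=a_n\sin\vartheta\,|\mathcal G_{0,n-1}|^2=\pi\mu_n'(x).$$
So $\mathcal G_{00}$ is the Stieltjes transform of $\mu_n$, and the moments of order $l\le2n-2$ are $(\tilde J^l)_{00}=(J^l)_{00}$.

It follows that a subsequence of $\mu_n$ converges weakly to an orthogonality measure $\mu$. If $\sum1/a_n=\infty$, this measure is unique by Carleman's criterion.

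Let $x$ range over a compact subinterval of $(R_0,\infty)$, and let $n\to\infty$. Then, uniformly,
$$|\Psi_n^+|=|e^{2Q}\Psi_n^-|=e^Q|\Delta_n|^{-1/2},\qquad \frac{\Psi^\pm_{n-1}}{\Psi^\pm_n}\to e^{\mp i\vartheta},\qquad \frac{|\Delta_n|}{a_n}\to2\sin\vartheta .$$
Insert Theorem 1 and (5.3) into $p_n-e^{-i\vartheta}p_{n-1}$. The $\Psi^-$ term cancels in the limit, and we get
$$|p_n-e^{-i\vartheta}p_{n-1}|=2\sin\vartheta\;De^Q|\Delta_n|^{-1/2}\big(1+O(1/N)+o(1)\big).$$
Hence $\mu_n'=(2\pi D^2)^{-1}e^{-2Q}(1+O(1/N)+o(1))$, where the constant in $O(1/N)$ does not depend on the interval. These upper and lower bounds pass to the weak limit. ∎

## 7. Proof of Theorem 3

Since $\beta>2$, the off-diagonal part of $J$ is bounded relative to the diagonal part, with relative bound at most $2/\beta<1$. By the Kato–Rellich theorem, $J$ is essentially self-adjoint on finite sequences and bounded below, and its closure has compact resolvent. So $\mu$ is unique and discrete, and $\lambda_{j,n}\downarrow\lambda_j$ as $n\to\infty$ by the min–max principle.

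We take $\delta$ so small that $\nu\ge t_-+2\delta N$ in the range of (b). In that range $n\asymp N$ and $\xi_-\asymp n$.

**Step 1: linearisation in $x$.** Let $x_0$ be large and real, and let $N=N(x_0)$. Let $F$ be $Q$, $\Gamma$, or $\xi_-(t,\cdot)$ with $t$ fixed and $t_-+\delta N\le t\le CN$. We claim that
$$F(x)=F(x_0)+F'(x_0)(x-x_0)+O(1/N),\qquad F'(x_0)=O(N/x_0),\tag{7.1}$$
whenever $\operatorname{Im}x\ge0$ and $x-x_0=O(x_0/N)$. Here $F'$ is the derivative along the real axis.

Up to a constant, $F$ is a linear combination of two kinds of terms. The first kind are integrals of $k$ over fixed regular intervals of length $O(N)$. These satisfy (7.1), since $\partial_xk=1/\Delta=O(x_0^{-1})$ and $\partial_x^2k=O(x_0^{-2})$.

The second kind are the terms $\xi_\sigma(t_1,x)$ with $t_1=t_\sigma(x_0)\pm\delta N$. Rescale by $x_0$, so that $y=x/x_0$ and $r_1=\gamma_\sigma(t_1)/x_0$. Integration by parts in (2.1) gives
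$$\frac{\sigma\xi_\sigma}N=\frac23(y-r_1)^{3/2}H(r_1,y)+\frac23\int_{r_1}^1(y-r)^{3/2}\partial_rH(r,y)\,dr+O(|y-1|^{5/2}).$$
The two explicit terms have bounded first and second $y$-derivatives in an upper half-disc about $1$, because $\int|y-r|^{-1/2}dr$ is bounded. This proves (7.1).

**Step 2: counting zeros.** For $\nu\ge t_-+\delta N$ we have $\operatorname{Re}\xi_+(\nu)\le-\int_{t_-}^\nu\operatorname{Re}k\le-cN$. So Theorem 1 and (5.3) give
$$p_n=D\,\Psi_n^+\big(1+e^{2i\Gamma}+O(1/N)\big),\qquad 0\le\arg x\le\theta.\tag{7.2}$$

For large $j$ define $X_j>0$ by $\Gamma(X_j)=\pi j$, and let $\nu\ge t_-(X_j)+\delta N(X_j)$. Follow the circle $|x|=X_j$ from $X_j$ to $iX_j$, and then the imaginary axis to $i\infty$. On this path $\operatorname{Re}(p_n/\Psi_n^+)>0$. Indeed, $D$ is close to a positive constant, and there are three cases:

- If $N\arg x\le c_1$, with $c_1$ small, then $|\Gamma-\pi j|\le\frac12$ by (7.1).
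- If $c_1/N\le\arg x\le\theta$, then $|e^{2i\Gamma}|\le1-c$ by Lemma 7(iii).
- If $\arg x>\theta$, then $p_n/(D\Psi_n^+)$ is close to $1$.

Consider the continuous arguments $\arg p_n=\sum_i\arg(x-\lambda_{i,n})$ and $\arg\Psi_n^+=\operatorname{Im}S-\frac12\arg\Delta$. Both tend to $n\pi/2$ at $i\infty$, so they differ by less than $\pi/2$ along the path. At $X_j$ the second equals $\pi\nu-\Gamma-\pi/2=\pi(n-j)$. So exactly $j$ zeros of $p_n$ lie below $X_j$.

Applying this also to $j+1$ gives $X_j<\lambda_{j,n}<X_{j+1}$. At this zero, (7.2) forces
$$\Gamma(\lambda_{j,n})=\pi(j+\tfrac12)+O(1/j).\tag{7.3}$$
Letting $n\to\infty$ proves the first formula in (a). Since $t_-(X_{j+1})=t_-(\lambda_j)+O(1)$, formula (7.3) holds whenever $\nu\ge t_-(\lambda_j)+2\delta N$.

**Step 3: the eigenvector.** Let $x=\lambda_j$. Take the solution of the recurrence, for $n\ge1$, that equals $\Psi^-$ at the sites $m$ and $m+1$. Apply Lemma 9(ii) to its difference from $\Psi^-$, and let $m\to\infty$ along a subsequence. We obtain a solution $f$ with $f=\Psi^-(1+O(1/N))$ in the whole last zone. A second application gives $f=v+O(ME^{-1}/N)$ in the zone of $t_-$.

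The sequence $f$ decays exponentially and $p(\lambda_j)\in\ell^2$. So the constant $W_n(p,f)$ is zero, and $p=\omega f$ for some number $\omega$.

At the site nearest to $t_-$ we have $w_-=o(1)$, $E\asymp e^Q$ and $|v|\asymp M/E$. Also $1+e^{2i\Gamma}=O(1/N)$ by Step 2. Theorem 1 and (5.1) at that site therefore give $\omega=iDe^{2Q}(1+O(1/N))$.

In the last zone $\Delta^{-1/2}=-i|\Delta|^{-1/2}$. Using (5.2), we conclude that throughout this zone
$$p_n(\lambda_j)=P_ne^{-\xi_-(\nu)}\big(1+O(1/N)\big),\qquad P_n:=(-1)^{n+j}De^Q|\Delta_n|^{-1/2}.\tag{7.4}$$

**Step 4: proof of (b).** Let $t_-+2\delta N\le\nu\le CN$, and put $\tau=\Gamma'(\lambda_j)(x-\lambda_j)$. Combine (7.2), (5.2), (7.1) and Lemma 6. For $|\tau|\le3$ and $\operatorname{Im}\tau\ge0$ they give
$$p_n(x)=-2P_ne^{\xi_-+\kappa(x-\lambda_j)}\big(\sin\tau+e(\tau)\big),\qquad e(\tau)=O(1/N).\tag{7.5}$$
Here $P_n$, $\xi_-$ and $\kappa$ are evaluated at $\lambda_j$. This identity defines an entire function $e$ that is real on the real axis, so the bound holds on the whole disc.

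By Rouché's theorem, $\sin\tau+e(\tau)$ has exactly one zero in the disc. By (7.3) this zero is $\tau_n=\Gamma'(\lambda_j)(\lambda_{j,n}-\lambda_j)=O(1/N)$. The quotient
$$\frac{\sin\tau+e(\tau)}{\sin(\tau-\tau_n)}$$
is analytic in the disc and equals $1+O(1/N)$ on its boundary. By the maximum principle the same holds inside. This is (2.3).

Set $x=\lambda_j$ in (2.3) and compare with (7.4). We get $\sin\tau_n=\frac12e^{-2\xi_-}(1+O(1/N))$, which gives (2.2).

**Step 5: the masses.** Choose $n$ with $\nu=t_-+3\delta N+O(1)$. Cauchy's estimate in (7.5) gives
$$p_n'(\lambda_j)=-2\Gamma'P_ne^{\xi_-(\nu)}(1+O(1/N)),$$
and likewise for $n-1$. By the Christoffel–Darboux formula and (7.4),
$$\sum_{i<n}p_i(\lambda_j)^2=a_n(p_n'p_{n-1}-p_{n-1}'p_n)=2\Gamma'D^2e^{2Q}\,\frac{2A\sinh k_-}{|\Delta|}\big(1+O(1/N)\big).$$
The fraction equals $1$. By (7.4), the sum over $i\ge n$ is smaller by a factor $O(e^{-cN})$. Since $1/\mu(\{\lambda_j\})=\sum_ip_i(\lambda_j)^2$ and $N\asymp j$, part (a) follows. ∎

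## 8. Proof of Proposition 4

Take $A=at^\rho$ and $B=bt^\rho$ for $t\ge\frac12$. In our notation, the outer main term of [G, Theorems 5.5 and 5.6] is a constant times $x^{1/2}e^{-S(1/2)}\Psi_n^+$. We have
$$S(\tfrac12)=\tfrac12\log x+\text{const}-x^{-1}\int_0^{1/2}B+O(x^{-2}).$$
So for $x=in^\rho$, Theorem 1 and (3.3) give
$$\frac{p_n(x)}{x^{1/2}e^{-S(1/2)}\Psi_n^+}=c_0\Big(1+\frac{c_1}x+o(1/|x|)\Big),$$
where $c_0>0$ and
$$c_1=\lim_{n\to\infty}\Big[\int_{1/2}^\nu B-\tfrac12B(\nu)-\sum_{i<n}b_i\Big].$$
By concavity, $\sum_{i<n}b_i\ge b\int_0^nt^\rho\,dt$. By monotonicity, $\int_n^\nu B\le\frac12B(\nu)$. Hence $c_1\le-b\int_0^{1/2}t^\rho\,dt<0$. So no constant prefactor gives an error $o(n^{-\rho})$.

For the second claim, fix $n$ and let $x\to\infty$. Then $p_n/(DU_n)\to\exp(d_0(n)-d_0(\infty))$. The midpoint rule gives $d_0(m)-d_0(m-1)\sim-\rho/(24m^2)$, so $d_0(n)-d_0(\infty)\sim\rho/(24n)$. ∎

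## References

- [AG] A. I. Aptekarev, J. S. Geronimo, *Measures for orthogonal polynomials with unbounded recurrence coefficients*, J. Approx. Theory 207 (2016).
- [AT] A. I. Aptekarev, D. N. Tulyakov, *The leading term of the Plancherel–Rotach asymptotic formula for solutions of recurrence relations*, Sb. Math. 205 (2014).
- [BKMM] J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin, P. D. Miller, *Uniform asymptotics for polynomials orthogonal with respect to a general class of discrete weights and universality results for associated ensembles*, arXiv:math/0310278.
- [CL] L. Cao, Y. Li, *Linear difference equations with a transition point at the origin*, arXiv:1303.4846.
- [DIW] D. Dai, M. E. H. Ismail, X.-S. Wang, *Plancherel–Rotach asymptotic expansion for some polynomials from indeterminate moment problems*, arXiv:1302.6196.
- [DLMF] NIST Digital Library of Mathematical Functions, Chapter 9.
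- [FK] A. Fedotov, F. Klopp, *The complex WKB method for difference equations and Airy functions*, arXiv:1810.04918.
- [G] J. S. Geronimo, *WKB and turning point theory for second order difference equations: external fields and strong asymptotics for orthogonal polynomials*, arXiv:0905.1684.
- [GBV] J. S. Geronimo, O. Bruno, W. Van Assche, *WKB and turning point theory for second-order difference equations*, Oper. Theory Adv. Appl. 154 (2004).
- [HCW] X.-M. Huang, L. Cao, X.-S. Wang, *Asymptotic expansion of orthogonal polynomials via difference equations*, J. Approx. Theory 239 (2019).
- [HLZ] X.-M. Huang, Y. Lin, Y.-Q. Zhao, *Asymptotics of the Charlier polynomials via difference equation methods*, arXiv:1901.06041.
- [Lu] M. Lukić, *Spectral edge behavior for eventually monotone Jacobi and Verblunsky coefficients*, arXiv:1705.09461.
- [ST] G. Świderski, B. Trojan, *Asymptotic zeros' distribution of orthogonal polynomials with unbounded recurrence coefficients*, arXiv:2311.04853.
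- [T] D. N. Tulyakov, *Plancherel–Rotach type asymptotics for solutions of linear recurrence relations with rational coefficients*, Sb. Math. 201 (2010).
- [VG] W. Van Assche, J. S. Geronimo, *Asymptotics for orthogonal polynomials with regularly varying recurrence coefficients*, Rocky Mountain J. Math. 19 (1989).
- [W] X.-S. Wang, *Plancherel–Rotach asymptotics of second-order difference equations with linear coefficients*, arXiv:1403.1281.
- [WW] Z. Wang, R. Wong, *Asymptotic expansions for second-order linear difference equations with a turning point*, Numer. Math. 94 (2003).
- [Y] D. R. Yafaev, *Spectral analysis of Jacobi operators and asymptotic behavior of orthogonal polynomials*, arXiv:2202.02087.
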